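\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Global attraction for the NLDE on graphs]{Nonlinear Dirac equation on graphs with a short nonlinear edge: global attraction to bound states}
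\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear Dirac equation with Kirchhoff-type vertex conditions on a graph made of $N$ half-lines and one pendant edge, with the nonlinearity $|\psi|^{p-2}\psi$ acting on that edge. Let $p>2$, $p\neq4$, and let the edge be short compared with the Compton wavelength. We prove that every solution with $H^1$ data, of any size, converges locally to the set formed by the bound states and zero. No genericity or spectral assumption is made. For $p=4$ the same holds up to possible limits of small amplitude.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Dirac equation (NLDE) on networks was proposed in \cite{SBMK} as a model for solitons in branched optical and condensed matter systems. Following an idea used for Schr\"odinger equations in \cite{GSD}, Borrelli, Carlone and Tentarelli \cite{BCT1} confined the nonlinearity to the compact core $\cK$ of the graph. This gives
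\begin{equation}\label{eq-NLD}
 i\partial_t\psi=\cD\psi-\chi_{\cK}|\psi|^{p-2}\psi,\qquad \cD=-ic\,\sigma_1\frac{d}{dx}+mc^2\sigma_3,\qquad p>2.
\end{equation}
They found infinitely many bound states at each frequency of the gap $(-mc^2,mc^2)$ and studied their nonrelativistic limit. Later works deal with states of prescribed mass \cite{HJ,CG} and with the local Cauchy problem \cite{BCT2,XY}.

The main reason to study bound states is the expectation that they are all that remains of a solution once its radiation has escaped. For generic $U(1)$-invariant equations this is Komech's conjecture on global attraction, a local form of soliton resolution (see the survey \cite{CKK}). It is known for Klein--Gordon and Dirac fields whose nonlinearity has finite rank, namely for point oscillators \cite{KK07,KK10a,KoK} and mean field interactions \cite{KK10b}. For local nonlinearities acting on an open set there are decompositions into a free wave and a remainder which is compact or weakly localized \cite{T,LS}, but this remainder is not identified. Complete large data results rely on special structure, such as integrability or the channels of energy of the critical wave equation \cite{DKM}.

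The difficulty is the following. A solution which does not radiate has time spectrum in the gap wherever the equation is linear. For a point nonlinearity this information reaches the nonlinear term, and the Titchmarsh convolution theorem leaves a single frequency. Comech \cite{C} extended the last step to distributed nonlinearities, assuming that the spectrum is compact at \emph{every} point. However, absence of radiation gives no such information inside a nonlinear interval, however short it is.

Here we overcome this difficulty for \eqref{eq-NLD} when the core is one short pendant edge. The family includes the triple junction used as a model case in \cite[Appendix A]{BCT1}. The admissible length does not depend on the solution. To our knowledge, global attraction to standing waves was not previously known for a fixed power nonlinearity acting on an interval.

The material is arranged in the following way:
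\begin{itemize}
 \item[(i)] Section \ref{sec-res} contains the setting and the statements;
 \item[(ii)] Section \ref{sec-limit} shows that limit trajectories do not radiate;
 \item[(iii)] Sections \ref{sec-real} and \ref{sec-complex} classify nonradiating solutions, working first at real and then at complex times;
 \item[(iv)] Appendix \ref{app-core} treats the equation on the core, and Appendix \ref{app-liou} proves two Liouville-type lemmas.
\end{itemize}

\section{Setting and main results}\label{sec-res}

\subsection{The graph and the Dirac operator}

The graph $\cG$ consists of the edge $\cK=[0,\ell]$ and of $N\ge1$ half-lines $e_1,\dots,e_N$ attached at $x=\ell$. Lebesgue and Sobolev spaces are defined edge by edge. In \eqref{eq-NLD}, $m,c>0$ and
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The operator $\cD$ is self-adjoint \cite{BCT1} on the spinors $\psi=(\psi^1,\psi^2)^T\in H^1(\cG,\C^2)$ that satisfy the Kirchhoff-type conditions
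\begin{equation}\label{eq-kirch}
 \psi^2_\cK(0)=0,\qquad \psi^1_\cK(\ell)=\psi^1_{e_1}(0)=\dots=\psi^1_{e_N}(0),\qquad \psi^2_\cK(\ell)=\sum_{l=1}^N\psi^2_{e_l}(0).
\end{equation}
Solutions of \eqref{eq-NLD} are mild solutions in $C(\R,L^2)$ that are bounded on $\cG\times[-T,T]$ for every $T$.

\subsection{Main results}

We denote by $\cS$ the set of all $\phi\in\mathrm{dom}(\cD)$, zero included, such that
\[
 \cD\phi-\chi_\cK|\phi|^{p-2}\phi=\omega\phi\qquad\text{for some }\omega\in(-mc^2,mc^2).
\]
The corresponding solutions $e^{-i\omega t}\phi$ are called \emph{standing waves}.

\begin{thm}[Global attraction]\label{thm-attr}
Let $N\ge1$, $p>2$, $p\ne4$. There is $\eps_0=\eps_0(p,N)>0$ such that the following holds if $mc\ell<\eps_0$. For every $\psi_0\in H^1(\cG,\C^2)$ the solution of \eqref{eq-NLD} with $\psi(0)=\psi_0$ is global, and every sequence $t_n\to\pm\infty$ has a subsequence along which $\psi(t_n)$ converges in $L^2_{\rm loc}$ to an element of $\cS$. In particular, for every bounded $E\subset\cG$,
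\[
 \lim_{t\to\pm\infty}\ \inf_{\phi\in\cS}\|\psi(t)-\phi\|_{L^2(E)}=0.
\]
\end{thm}

Thus there are no breathers: a solution which is periodic or almost periodic in time, with $H^1$ data, is a standing wave. We assume nothing on the stability or the internal modes of the bound states, and no Fermi Golden Rule. The condition on $\ell$ is analogous to the small spacing of the oscillators required in \cite{KK10a}.

The theorem rests on a rigidity statement. The \emph{spectrum} of a bounded function of $t$ is the support of its Fourier transform, with the convention that $e^{-i\omega t}$ has spectrum $\{\omega\}$.

\begin{defi}
A solution on $\cG\times\R$, of class $C^1$ on each edge, is \emph{nonradiating} if $\sup_t\|\psi(t)\|_{L^2}<\infty$ and its traces at the branching vertex are bounded, with spectrum in $[-mc^2,mc^2]$.
\end{defi}

\begin{thm}[Rigidity]\label{thm-rig}
Under the assumptions of Theorem \ref{thm-attr}, every nonradiating solution is a standing wave.
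\end{thm}

For the cubic power our result is only partial.

\begin{thm}[The cubic case]\label{thm-cubic}
Let $p=4$, $N\ge1$ and $\delta_0>0$. If $mc\ell<\eps_0(\delta_0,N)$, then Theorem \ref{thm-attr} holds with $\cS$ enlarged by the spinors that satisfy $\ell|\phi|^2\le\delta_0c$ on $\cK$.
\end{thm}

\begin{remark}
The assumption $p\neq4$ enters only through \eqref{eq-Q}: for $p=4$ all small bound states have the same $L^2$ norm to leading order. We do not treat long edges or other cores. As in \cite{KK07,KoK}, the convergence is local and is to the set $\cS$; we do not prove that a single orbit is selected.
\end{remark}

The reduction to nonradiating solutions follows Komech and Komech \cite{KK07}. The new part is Theorem \ref{thm-rig}. The trace of $|\psi|^2$ at the vertex is an entire function of time, and we show that it is bounded on $\C$. Two ideas behind the proof are classical. One is to detect very weak radiation in the complex domain, as in \cite{SK}. The other, from modulation theory \cite{W}, is that conservation of charge constrains a slowly varying frequency.

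\section{Limit trajectories}\label{sec-limit}

\subsection{Preliminary results}

We measure $x$, $t$ and $\psi$ in units of $1/(mc)$, $1/(mc^2)$ and $(c/\ell)^{1/(p-2)}$, and we set
\[
 \eps=mc\ell,\qquad \gamma=\frac{p-2}{2},\qquad D=i\partial_t.
\]
From now on $c$ and $C$ denote positive constants. Write $\psi=(f,ig)^T$, $u=f+ig$ and $v=f-ig$. With $h^*(t)=\overline{h(\bar t)}$, define
\[
 a=uu^*,\quad b=vv^*,\quad \rho=\frac{a+b}2=ff^*+gg^*,\quad j=\frac{a-b}2=i(gf^*-fg^*),\quad V=\rho^\gamma.
\]
On the core we use $y=x/\eps\in[0,1]$ and $L_\pm=\partial_y\pm\eps\partial_t$. The equation becomes
\begin{equation}\label{eq-core}
 L_+u=iVu-i\eps v,\qquad L_-v=-iVv+i\eps u,
\end{equation}
with $u=v$ at $y=0$. On the half-lines it reads
\begin{equation}\label{eq-half}
 f_x=-(1+D)g,\qquad g_x=-(1-D)f.
\end{equation}
Since $V$ is real for real $t$,
\begin{equation}\label{eq-mod}
 \big|L_+|u|\big|\le\eps|v|,\qquad \big|L_-|v|\big|\le\eps|u|.
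\end{equation}
Hence bounded data at $y=1$ determine a unique solution of \eqref{eq-core}, which is $C^1$ if the data are. We call this the \emph{sideways} problem. Moreover $j_y=-\eps\rho_t$, so that
\begin{equation}\label{eq-flux}
 j(1,t)=-\eps\,\partial_t\int_0^1\rho(y,t)\,dy.
\end{equation}

\begin{lemma}\label{lem-gwp}
Each $\psi_0\in L^2\cap L^\infty$ gives a unique global solution, and its $L^2$ norm is conserved.
\end{lemma}

\begin{proof}
By \eqref{eq-kirch}, each characteristic component leaving the branching vertex equals $\frac2{N+1}$ times the sum of the arriving ones, minus the one arriving along the same edge. So the massless group is bounded on $L^\infty$ for bounded times, and a contraction argument in $L^2\cap L^\infty$ gives a unique local solution. The $L^2$ norm is conserved because $V$ is real. By \eqref{eq-mod}, its analogue on the half-lines and Gronwall's lemma, the $L^\infty$ norm grows at most exponentially.
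\end{proof}

Let $\cB$ be the space of bounded functions with spectrum in $[-1,1]$. Every $h\in\cB$ is entire and satisfies Bernstein's inequality $|h(t)|\le e^{|\Im t|}\sup_\R|h|$. A function on $[-1,1]$ which extends to the Fourier transform of an $L^1$ function acts on $\cB$ as a multiplier, independently of the extension. This applies to $\sqrt{1\pm\omega}$ and to $K(\omega)=\sqrt{1-\omega^2}$.

\begin{lemma}\label{lem-evan}
The traces at $y=1$ of a nonradiating solution satisfy
\begin{equation}\label{eq-evan}
 \sqrt{1+D}\,g=N\sqrt{1-D}\,f.
\end{equation}
If both are multiples of the same $e^{-i\omega t}$, then the solution is a standing wave.
\end{lemma}

\begin{proof}
Fix a half-line. By \eqref{eq-half}, $\psi(x,\cdot)\in\cB$ for all $x$, and $\psi_{xx}=K(D)^2\psi$. Thus $Z=\psi_x+K(D)\psi$ solves $Z_x=K(D)Z$. It is obtained from $\psi$ by a multiplier, so it is bounded in $L^2(\R^+)$ uniformly in $t$. For $\chi\in C_c^\infty(-1,1)$ we have
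\[
 \chi(D)Z(x,\cdot)=\chi(D)e^{-RK(D)}Z(x+R,\cdot),
\]
and the kernel of $\chi e^{-RK}$ tends to $0$ in $L^1$ as $R\to\infty$. Hence $\chi(D)Z=0$, that is, $Z=Z_+(x)e^{-it}+Z_-(x)e^{it}$. Then $Z_x=0$, and so $Z=0$.

It follows that $(1+D)g=K(D)f$ and $(1-D)f=K(D)g$ on the half-line. Dividing these by $\sqrt{1+\omega}$ away from $-1$ and by $\sqrt{1-\omega}$ away from $1$ gives $\sqrt{1+D}\,g=\sqrt{1-D}\,f$. Summing over the half-lines yields \eqref{eq-evan}.

If the trace of $f$ has the single frequency $\omega$, then $f(x,t)=e^{-K(\omega)x}f(0,t)$ on each half-line, and $f=0$ if $|\omega|=1$. By \eqref{eq-half}, $g$ has the same frequency up to a term $g_1(x)e^{it}$. Since $Z=0$, $g_1$ is constant and hence zero. On the core we conclude by sideways uniqueness.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{prop-omega}
Let $\eps<1/(N+1)$, $\psi_0\in H^1$ and $t_n\to\infty$. Then there is a nonradiating solution $\psi_\infty$ such that $\psi(t_n)\to\psi_\infty(0)$ in $L^2_{\rm loc}$ along a subsequence.
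\end{prop}

\begin{proof}
On a half-line write $\psi=\psi^{\rm f}+\psi^{\rm s}$, where $\psi^{\rm f}$ solves the free equation on $\R$ with an $H^1$ extension of the data. These data have an integrable Fourier transform, so $\psi^{\rm f}(0,t)$ is bounded and tends to $0$ by the Riemann--Lebesgue lemma. The part $\psi^{\rm s}$ has zero data and is bounded in $L^2$. We extend it by zero to $t<0$. For $\Im z>0$ its Fourier--Laplace transform satisfies
\[
 \hat\psi^{\rm s}(x,z)=e^{i\zeta x}\hat\psi^{\rm s}(0,z),\qquad \hat v^{\rm s}=(z-\zeta)\hat u^{\rm s},\qquad \zeta=\sqrt{z^2-1},\quad\Im\zeta>0.
\]

\emph{Uniform bounds.} Integration along characteristics shows that $u^{\rm s}(0,\cdot)$ is bounded in $L^2(t,t+1)$ uniformly in $t$. The kernel of $z-\zeta$ is $-iJ_1(t)/t=O((1+t)^{-3/2})$ for $t>0$, where $J_1$ is the Bessel function. So the wave $v(0,t)$ arriving at the vertex is bounded. Let $m_T$ be the supremum of $\max(|u|,|v|)$ on $\cK\times[0,T]$. Following characteristics back to the branching vertex or to $t=0$, we get
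\[
 m_T\le C+\Big(\frac{N-1}{N+1}+2\eps\Big)m_T.
\]
Hence $\psi$ is bounded on $\cK\times\R^+$, and so are all its traces.

\emph{Spectrum.} We argue as in \cite{KK07}. Plancherel's theorem gives
\[
 \int_\R\frac{|\hat\psi^{\rm s}(0,\omega+i\sigma)|^2}{\Im\zeta(\omega+i\sigma)}\,d\omega\le\frac C\sigma,\qquad\sigma>0.
\]
Let $\chi\in C_c^\infty(\R)$ equal $1$ near $[-1,1]$. On the support of $1-\chi$ we have $\Im\zeta\le C\sigma$. Letting $\sigma\to0$ gives $(1-\chi(D))\psi^{\rm s}(0,\cdot)\in L^2(\R)$, while $\chi(D)\psi^{\rm s}(0,\cdot)$ is bounded and Lipschitz. So the traces of $\psi(t_n+\cdot)$ converge in $L^2_{\rm loc}(\R)$ along a subsequence, and their limits lie in $\cB$.

\emph{Convergence.} The nonlinearity is Lipschitz on bounded sets. The sideways $L^2$ estimate on each edge therefore shows that $\psi(t_n+\cdot)$ converges in $L^2_{\rm loc}(\cG\times\R)$ to the $C^1$ solution $\psi_\infty$ with the limiting traces. By Fatou's lemma, $\psi_\infty$ is nonradiating. Along a further subsequence we have $L^2_{\rm loc}(\cG)$ convergence at some fixed negative time. The local $L^2$ estimate for the difference of two solutions carries it to $t=0$.
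\end{proof}

\section{Nonradiating solutions at real times}\label{sec-real}

We argue by contradiction. In this section and the next, $\eps=\eps_n\to0$, and for each $n$ we are given a nonradiating solution which is not a standing wave. We usually omit the index $n$ and pass to subsequences freely. Constants do not depend on $n$, and $o(1)$ refers to $n\to\infty$. Unless $y$ is displayed, $f,g,u,v,a,b,\rho,j,V$ denote traces at $y=1$.

The proof has three steps:
\begin{itemize}
 \item[(i)] on a suitable time scale, the solution is close to a standing wave on bounded real intervals;
 \item[(ii)] this closeness persists in large complex domains, and the frequency is almost constant far from their boundary;
 \item[(iii)] these domains exhaust the upper half-plane, and Liouville's theorem applies.
\end{itemize}

\subsection{Three regimes}

Let $A=\sup_\R\rho^{1/2}$, which is positive by Lemma \ref{lem-evan}. Integrate \eqref{eq-core} along the characteristics from $(1,t-2\eps)$ to $(0,t-\eps)$ and then to $(1,t)$. By \eqref{eq-mod} and Bernstein's inequality, uniformly on $\R$,
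\begin{equation}\label{eq-theta}
 u=e^{2i\theta}v+O(\eps A),\qquad \theta=V+o(A^{2\gamma}),
\end{equation}
with $\theta$ real and continuous. Equivalently, $g\cos\theta-f\sin\theta=O(\eps A)$.

\begin{lemma}\label{lem-reg}
After a translation in time, one of the following cases occurs.
\begin{itemize}
 \item[(I)] $A\ge c$, $\rho(0)\ge A^2/2$ and $|f(0)|,|g(0)|\ge cA$.
 \item[(II)] $A\ge c$, $\rho/A^2\to1$ uniformly on $\R$, $k:=\sup_\R|g|/A\to0$ and $|g(0)|\ge kA/2>0$; or the same holds with $f$ in place of $g$.
 \item[(III)] $A\to0$, $\rho(0)/A^2\to1$, $k:=\sup_\R|g|/A=(1+o(1))A^{2\gamma}$, and $g=Vf+o(kA)$ on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $A\ge c$ and (I) fails. Then $\min(|f|,|g|)=o(A)$ on $\{\rho\ge A^2/2\}$. On each component of this set, $\theta$ stays within $o(1)$ of one multiple of $\pi/2$. By \eqref{eq-theta}, $\rho/A^2\to1$ on a component where the supremum is almost attained. That component is therefore $\R$, and one of $f/A$, $g/A$ tends to $0$ uniformly. Neither $f$ nor $g$ vanishes identically, by Lemma \ref{lem-evan}. This is (II).

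Suppose that $A\to0$. Then $\psi$ varies by $o(A)$ across the core. Duhamel's formula from $y=1$ to $y=0$, where $g$ vanishes, gives
\[
 0=\cosh(\eps K(D))g+\frac{\sinh(\eps K(D))}{K(D)}(1-D)f-Vf+o(A^{1+2\gamma}).
\]
By \eqref{eq-evan}, $N(1-D)f=K(D)g$. Hence $g=Vf+O(\eps\sup|g|)+o(A^{1+2\gamma})$, which gives (III).
\end{proof}

The substitution $(f,g)(y,t)\mapsto(g,f)(y,-t)$ exchanges the two alternatives in (II). It replaces $N$ by $1/N$ in \eqref{eq-evan}, $V$ by $-V$ in \eqref{eq-core}, and the condition at $y=0$ by $u=-v$. None of these changes affects the arguments for (II), so we treat the first alternative only.

Set $k=1$ and $\omega_*=0$ in case (I), and $\omega_*=1$ in cases (II) and (III). By \eqref{eq-evan}, in all cases
\begin{equation}\label{eq-glob}
 |f|+k^{-1}|g|+k^{-1}|(D-\omega_*)f|\le CAe^{|\Im t|},\qquad t\in\C.
\end{equation}

\subsection{Crossing the core}

For complex $t$ we regard $u,v,u^*,v^*$ as independent unknowns of \eqref{eq-core} and of the conjugate equations. Given $\rho_0>0$ and $z_0\ne0$, let $V_0=\rho_0^\gamma$ and $M=\max(1,V_0)$, and write
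\begin{equation}\label{eq-X}
 u=z_0e^{iV_0(y-1)+\phi_+},\quad v=z_0e^{-iV_0(y-1)+\phi_-},\quad a=\rho_0e^{P_+/M},\quad b=\rho_0e^{P_-/M}.
\end{equation}
We put $X=(\phi_\pm,P_\pm)$ and $\|X\|=\sup|\phi_\pm|+\frac{V_0}M\sup|P_\pm|$. The next two lemmas are proved in Appendix \ref{app-core}.

\begin{lemma}\label{lem-core}
Suppose that the data $X(1,\cdot)$ are holomorphic on a disc of radius $r_0$, with $|X|\le\Lambda$ and $|P_\pm|\le M/4$. If $\eps\le\eps(\Lambda,r_0)$, the sideways problem has a solution for $y\in[0,1]$, holomorphic on the concentric disc of radius $r_0/2$, and
\[
 P_\pm(y,t)=P_\pm(1,t)+O(\eps),\qquad \phi_\pm(y,t)=\phi_\pm(1,t)\pm i\big(V(1,t)-V_0\big)(y-1)+O(\eps).
\]
The remainders depend holomorphically on the data, with Lipschitz constant $C\eps$ in the norm $\|\cdot\|$. All constants are independent of $\rho_0$ and $z_0$.
\end{lemma}

\begin{lemma}\label{lem-large}
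If $A\ge c$ and $\rho(t_1)\ge A^2/3$ at a real time $t_1$, then
\[
 |\rho(t)-\rho(t_1)|+|j(t)|\le CA^{2-2\gamma}(1+|t-t_1|),\qquad|\Im t|\le1.
\]
\end{lemma}

From now on
\[
 \rho_0=\rho(0),\qquad \nu=k\rho_0/V_0,\qquad e^{2i\alpha}=u/v,\qquad\alpha_0=\alpha(0).
\]
Thus $\nu\le C\rho_0$ and $\tan\alpha=g/f$. We call $t_*\in\C$ \emph{admissible} if $|a-\rho_0|,|b-\rho_0|\le\rho_0/10$ at $t_*$ and if, on the unit disc centered at $t_*$,
\[
 |a-\rho_0|+|b-\rho_0|\le C_0\nu,\qquad |f|+k^{-1}|g|+k^{-1}|(D-\omega_*)f|\le C_0\min(|u(t_*)|,|v(t_*)|).
\]
Here $C_0$ is any constant independent of $n$ and $t_*$.

\begin{lemma}\label{lem-adm}
On a neighborhood of fixed width of any connected set of admissible points containing $0$, the solution on the core is holomorphic in $t$, identity \eqref{eq-flux} holds, and
\begin{equation}\label{eq-transfer}
 \alpha-\alpha_0=V-V_0+O(\eps k),\qquad \int_0^1\rho\,dy={\rm const}+O(\nu),\qquad j=O(\eps\nu).
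\end{equation}
Moreover, in cases \textup{(II)} and \textup{(III)} we have $|a-\rho_0|+|b-\rho_0|\le C\nu$ on $\R$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-core} applies on a disc of small fixed radius around each admissible $t_*$, with $z_0=u(t_*)$. The data satisfy $\phi_\pm=-i\omega_*(t-t_*)+O(k)$ and $\frac{V_0}MP_\pm=O(k)$. By uniqueness, the local solutions fit together on slightly smaller discs and agree with $\psi$ near $0$. So the conditions at $y=0$ and \eqref{eq-flux} persist by analytic continuation. The condition $u=v$ reads
\begin{equation}\label{eq-rough}
 \alpha-V+O(\eps)\in\pi\Z.
\end{equation}
Comparing with $t_*=0$ through the Lipschitz bound gives the first two formulas in \eqref{eq-transfer}. The third follows from \eqref{eq-flux} and Cauchy's estimate.

In case (III) the last claim is trivial, since $\nu\sim A^2$. In case (II), Lemma \ref{lem-large} allows us to use Lemma \ref{lem-core} at each real $t$, with $\rho(t)$ in place of $\rho_0$. This gives \eqref{eq-rough} and $P_+-P_-=O(\eps)$. As $\alpha=O(k)$, it follows by continuity that
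\[
 \Sigma:=\frac{V_0}{\rho_0}\sup_\R\big(|a-\rho_0|+|b-\rho_0|\big)\to0.
\]
By Bernstein's inequality, we can now repeat the first part of the proof along $\R$ with $k+\Sigma$ in place of $k$. We obtain $\Sigma\le Ck+C\eps\Sigma$, as required.
\end{proof}

\subsection{Closeness to standing waves}

In the variable $\tau=k^2t$, define
\[
 F=\frac{e^{i\omega_*t}f}{A},\qquad G=\frac{e^{i\omega_*t}g}{kA},\qquad \kappa=\frac GF=\frac{\tan\alpha}k,\qquad \lambda=\frac{iF'}F.
\]
For the rest of Sections \ref{sec-real} and \ref{sec-complex}, primes and $D=i\partial_\tau$ refer to $\tau$. We have $|F|,|G|\le1$ on $\R$, and on the whole upper half-plane in cases (II) and (III). By \eqref{eq-evan},
\begin{equation}\label{eq-T}
 \chi(D)G=(\chi\cT_n)(D)F,\qquad \cT_n(\lambda)=\frac Nk\sqrt{\frac{1-\omega_*-k^2\lambda}{1+\omega_*+k^2\lambda}},
\end{equation}
for every smooth $\chi$ compactly supported in $\{|\omega_*+k^2\lambda|<1\}$. The limit of $\cT_n$ is $\cT(\lambda)=N\sqrt{(1-\lambda)/(1+\lambda)}$ in case (I), and $\cT(\lambda)=N\sqrt{-\lambda/2}$ otherwise.

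Let $\kappa_0=\lim\kappa(0)\ne0$. For a small $\eta>0$, let $I=I_n$ be the largest open interval of real $\tau$ which contains $0$ and on which $|V-V_0|<\eta k$. By \eqref{eq-theta}, \eqref{eq-glob} and Lemmas \ref{lem-large} and \ref{lem-adm}, the points of $\overline I$ are admissible. In case (II) all real points are admissible. By \eqref{eq-transfer}, $\kappa=\kappa_0+O(\eta)$ and $|F|\ge c$ on $\overline I$.

\begin{lemma}\label{lem-real}
Let $\tau_n\in\overline{I_n}$. Along a subsequence, and locally uniformly on $\{\Im\tau\ge0\}$,
\[
 (F,G)(\tau_n+\tau)\longrightarrow z\,e^{-i\lambda_1\tau}\big(1,\cT(\lambda_1)\big).
\]
Here $|z|\ge c$, and $\lambda_1=\lambda_0+O(\eta)$ is real. The number $\lambda_0$ is defined by $\cT(\lambda_0)=\kappa_0$; it lies in $(-1,1)$ in case \textup{(I)} and is negative otherwise.
\end{lemma}

\begin{proof}
\emph{Case} (I). The translates of $u/A$ and $v/A$ converge to elements of $\cB$. If $V_0\to\infty$, the translates of $a/\rho_0$ and $b/\rho_0$ tend to $1$ by Lemma \ref{lem-large}. If $V_0$ is bounded, they tend to a common nonzero constant by \eqref{eq-theta} and Lemma \ref{lem-liou1}. So the limits of $u/A$ and $v/A$ have no zeros in $\C$, and they are exponentials. Their frequencies agree, since \eqref{eq-evan} excludes a component with $g=\pm if$. The claim now follows from \eqref{eq-evan}.

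\emph{Cases} (II) \emph{and} (III). The spectra of $F$ and $G$ lie in $[-2k^{-2},0]$, and $\sqrt{-D}\,F$ is bounded by \eqref{eq-evan}. So the Littlewood--Paley piece of $F$ at frequency $-2^l$ is $O(2^{-l/2})$, and the functions $F$ are equicontinuous on $\R$. In case (III), $G=|F|^{2\gamma}F+o(1)$ then converges too.

In case (II), $\bar G$ has nonnegative spectrum, so the piece of $F\bar G$ at frequency $-2^l$ is $O(2^{-l/2})$. Also, \eqref{eq-flux} and \eqref{eq-transfer} give
\[
 \bar FG-F\bar G=-\frac{ij}{kA^2}=\eps k^2\,\partial_\tau\big(O(1)\big).
\]
Therefore the pieces of $\bar FG$ at frequencies $\pm2^l$ are $O(2^{-l/2}+\eps k^22^l)$, and they vanish for $2^l>Ck^{-2}$. Thus $\bar FG$ is equicontinuous up to an error $O(\eps)$, and its limit is real. Since $|F|\to1$, $G$ converges.

In both cases \eqref{eq-evan} gives $G^*=\frac N{\sqrt2}\sqrt D\,F^*$ for the limits in the open lower half-plane. Lemma \ref{lem-liou2} concludes the proof.
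\end{proof}

\section{Nonradiating solutions at complex times}\label{sec-complex}

\subsection{The continuation argument}

Let $V_\infty=\lim V_0\in[0,\infty]$ and $\vartheta=\arctan\cT$. Near $\lambda_0$, define
\begin{equation}\label{eq-Q}
 \cQ(\lambda)=\begin{cases}
 -\vartheta'(\lambda)\Big(1+\dfrac{\vartheta(\lambda)-\vartheta(\lambda_0)}{V_\infty}\Big)^{1/\gamma}&\text{in case (I)},\\[2mm]
 (-\lambda)^{-1/2}&\text{in case (II)},\\[1mm]
 (-\lambda)^{(1/\gamma-1)/2}&\text{in case (III)}.
 \end{cases}
\end{equation}
Up to a factor, this is the charge of the limiting standing waves. In case (I) it continues analytically along $(-1,\lambda_0]$ and diverges at $-1$. So \emph{$\cQ$ is not constant, except in case \textup{(III)} with $p=4$}, which we exclude from now on. Let $n_0$ be the order of the zero of $\cQ-\cQ(\lambda_0)$ at $\lambda_0$, and fix
\[
 \delta=\frac1{2n_0},\qquad \frac1{1+\delta}<\beta<\beta'<1.
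\]

For $x_0\in I$ and $s\ge1$, set
\begin{gather*}
 H(\tau)=\Im\tau+\Re\big(1-i(\tau-x_0)\big)^\beta,\qquad \Omega_s=\{\Im\tau\ge0,\ H\le s\},\\
 r(\tau)=\min\{\Im\tau,\ 1+s-H(\tau)\}.
\end{gather*}
The function $H$ is harmonic, and $|\nabla H-(0,1)|\le|1-i(\tau-x_0)|^{\beta-1}$. The set $\Omega_s$ is a compact lens over a real interval, and $r$ measures the depth inside it. The height $Y(x)$ of the lens, extended by zero, is $1$-Lipschitz and satisfies $|Y(x)-Y(x')|\le C|x-x'|^\beta$.

We first fix $\eta_1$ small, then $\eta\ll\eta_1$, and then take $n$ large. Constants are independent of $\eta$, $x_0$ and $s$.

\begin{prop}\label{prop-boot}
For $n$ large, and whenever $\Omega_{2s}\cap\R\subset I$, we have on $\Omega_s$
\begin{equation}\label{eq-boot}
 |a-\rho_0|+|b-\rho_0|\le\eta_1\nu,\qquad|\kappa-\kappa_0|\le\eta_1,\qquad |\lambda'|\le\eta\,r^{-1-\delta}\ \text{ if }\Im\tau\ge1.
\end{equation}
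\end{prop}

The proof is by continuity in $s$. In the next three lemmas we assume that $\Omega_{2s}\cap\R\subset I$ and that \eqref{eq-boot} holds on $\Omega_s$. In particular $u,v,F,G$ have no zeros there.

\begin{lemma}\label{lem-growth}
Let $\tau\in\Omega_s$.
\begin{itemize}
 \item[(a)] If $\Im\tau\ge1$, then $\lambda=\lambda_0+O(\eta)$ and $|\Im\lambda|\le Cr^{-\delta}$.
 \item[(b)] For $\tau'\in\Omega_s$,
 \[
  \big|\log|F(\tau)|-\log|F(\tau')|\big|\le C\big(1+|\Im(\tau-\tau')|+|\tau-\tau'|^\beta\big).
 \]
 The same holds for every real $\tau'$ if $|F(\tau')|$ is replaced by $1$.
 \item[(c)] For $\Im\tau'\ge0$,
 \[
  |F(\tau')|+|G(\tau')|\le C|F(\tau)|e^{C|\tau-\tau'|},\qquad |a(\tau')-\rho_0|+|b(\tau')-\rho_0|\le C\nu e^{C|\tau-\tau'|/k^2}.
 \]
 \item[(d)] The relations \eqref{eq-transfer} hold on $\Omega_s$, and $c\le|FF^*|\le C$ there. On $\Omega_{s-2}$ we have $\kappa^*-\kappa=O(\eps k)$.
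\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem-real}, $\lambda=\lambda_0+O(\eta)$ on $I+i$, and $c\le|F|\le C$ on $I+i[0,2]$. Integrating $\lambda'$ vertically gives the first claim.

For the second we may take $r$ large. Let $x=\Re\tau$, $Y=Y(x)$ and $\lambda_1=\lambda(x+iY/2)$, so that $\lambda(\tau)=\lambda_1+O(r^{-\delta})$. On the rectangle $[x,x+Y/10]+i[1,Y/2]$ we have $\lambda(\tau')=\lambda_1+O((\Im\tau')^{-\delta})$. Hence $\log F+i\lambda_1\tau'$ varies by $O(Y^{1-\delta})$ along its two vertical sides and its top. Since $|F|$ is comparable to $1$ at both lower corners, $\Im\lambda_1=O(Y^{-\delta})$.

(b) The horizontal and vertical derivatives of $\log|F|$ are $\Im\lambda$ and $\Re\lambda$. Let $L=1+|\Re(\tau-\tau')|$, and let $C_1$ be large. If $Y(\Re\tau)\le C_1L^\beta$, which includes the case $\tau'\in\R\setminus\Omega_s$, the bound $|\log|F||\le C(1+\Im\tau)$ on $\Omega_s$ suffices. Otherwise we move $\tau$ vertically by $O(L^\beta)$, so that $r\ge L^\beta$ on the horizontal segment leading to the abscissa $\Re\tau'$. Along this segment $\log|F|$ varies by $O(L^{1-\beta\delta})=O(L^\beta)$. A last vertical move reaches $\tau'$.

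(c) By (b), we may assume that $\tau'\in U=\{\Im\tau'\ge0,\ H\ge s\}$ and $H(\tau)=s$. On $\partial U$, (b) gives
\[
 |F(\tau')|+|G(\tau')|\le C|F(\tau)|\exp(C|\tau-\tau'|^\beta).
\]
The set $U$ lies above a $\beta$-H\"older graph through $\tau$. So, for $C_2$ large, $\Re(C_2-i(\tau'-\tau))^\beta$ is harmonic on $U$ and comparable to $1+|\tau-\tau'|^\beta$. The first bound follows from the Phragm\'en--Lindel\"of principle for $\log|F|$ and $\log|G|$, with the majorant
\[
 \log|F(\tau)|+H(\tau')-s+C\Re\big(C_2-i(\tau'-\tau)\big)^\beta.
\]

For $\log(|a-\rho_0|/\nu)$ we use the majorant $C+2k^{-2}(H-s)$, and likewise for $b$. On $\partial U$ we have $|a-\rho_0|\le C\nu$, except possibly on $\R\setminus I$. There $|a-\rho_0|\le C\nu(1+|\tau'-x_0|)$ by Lemmas \ref{lem-large} and \ref{lem-adm}, while $H-s\ge H/2\ge c|\tau'-x_0|^\beta$. So the majorant is valid on all of $\partial U$.

(d) Every point of $\Omega_s$ is admissible. For $a$ and $b$ this follows from (c) and reflection. For $f$ and $g$ it follows from (c) and Cauchy's estimate if $\Im\tau\ge2$, and from \eqref{eq-glob} otherwise. Thus Lemma \ref{lem-adm} applies. The definitions give
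\begin{equation}\label{eq-alg}
 A^2FF^*=\frac{\rho-ik\kappa j}{1+k^2\kappa^2},\qquad j=ikA^2FF^*(\kappa-\kappa^*).
\end{equation}
The first identity bounds $|FF^*|$ from above and below. The function $\int_0^1\rho\,dy$ extends by reflection across $\R$. Hence \eqref{eq-flux} and Cauchy's estimate give $j=O(\eps k^2\nu)$ on $\Omega_{s-2}$, and the second identity concludes the proof.
\end{proof}

\subsection{The interior of the lens}

Let $\mathfrak m$ be a compactly supported function in the Gevrey class of order $1/\beta'$. This class contains cut-off functions and partitions of unity. The kernel of $\mathfrak m(D)$ is entire and satisfies \cite[Chapter 1]{R}
\[
 |\check{\mathfrak m}(\sigma)|\le C\exp\big(C|\Im\sigma|-c|\sigma|^{\beta'}\big).
\]
For $\tau\in\Omega_{s-2}$, let $\Gamma_\tau$ be the upper boundary of $\Omega_{H(\tau)}$, completed by two real half-lines. Let $h$ be one of $F,G,F^*,G^*$. Cauchy's theorem and Lemma \ref{lem-growth}(b),(d) give
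\begin{equation}\label{eq-conv}
 \mathfrak m(D)h(\tau)=\int_{\Gamma_\tau}\check{\mathfrak m}(\tau-\tau')h(\tau')\,d\tau',\qquad
 |\check{\mathfrak m}(\tau-\tau')h(\tau')|\le C|h(\tau)|e^{-c|\tau-\tau'|^{\beta'}}\ \text{ on }\Gamma_\tau.
\end{equation}
This estimate allows us to treat \eqref{eq-T} as a local relation.

\begin{lemma}\label{lem-int}
If $r=r(\tau)\ge C$, then $\kappa=\cT_n(\lambda)+O(r^{-1})$ and $|\lambda'|\le Cr^{-1-2\delta}$.
\end{lemma}

\begin{proof}
We work on the disc of radius $r/10$ around the given point. By Cauchy's estimates, the derivatives of order $l\ge1$ of $\lambda$, $\kappa$, $\kappa^*$, $\log(FF^*)$ and $\rho/\nu$ are $O(r^{-l})$ there, and $j=O(\nu/r)$.

\emph{Step 1: expansion of the multipliers.} Let $h$ be as in \eqref{eq-conv}, and put $\lambda_h=ih'/h=\pm\lambda+O(r^{-1})$. The part of the integral where $|\tau-\tau'|\ge r^{\delta/2}$ is $|h(\tau)|\,O(r^{-l})$ for every $l$. For $|\sigma|\le r^{\delta/2}$,
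\[
 h(\tau-\sigma)=h(\tau)e^{i\lambda_h\sigma}\Big(1-\tfrac i2\lambda_h'\sigma^2+O\big(r^{-2}(1+|\sigma|)^4\big)\Big).
\]
In this range $|\sigma\Im\lambda_h|\le Cr^{-\delta/2}$. So we may replace $e^{-\sigma\Im\lambda_h}$ by a Taylor polynomial of large fixed degree. We then restore the full contour and integrate term by term, which produces Taylor polynomials of $\mathfrak m$ and $\mathfrak m''$ at $\Re\lambda_h$. If $\mathfrak m$ is holomorphic in a fixed neighborhood of that point, we obtain
\[
 \mathfrak m(D)h=h\Big(\mathfrak m(\lambda_h)+\tfrac i2\mathfrak m''(\lambda_h)\lambda_h'+O(r^{-2})\Big).
\]
Apply this to \eqref{eq-T} and to its conjugate, with a Gevrey cut-off $\chi$ equal to $1$ near $\lambda_0$. The result is
\begin{align*}
 \kappa&=\cT_n(\lambda)+\tfrac i2\cT_n''(\lambda)\lambda'+O(r^{-2}),\\
 \kappa^*&=\cT_n(\lambda^*)-\tfrac i2\cT_n''(\lambda^*)(\lambda^*)'+O(r^{-2}).
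\end{align*}
This proves the first claim.

\emph{Step 2: conservation of charge.} Since $\lambda-\lambda^*=i(FF^*)'/(FF^*)$, subtraction gives
\[
 FF^*(\kappa-\kappa^*)=i\big(\cT_n'(\lambda)FF^*\big)'+O(r^{-2}).
\]
By \eqref{eq-alg} and \eqref{eq-flux}, this means that
\begin{equation}\label{eq-q}
 q:=-\cT_n'(\lambda)FF^*+\frac{\eps k}{A^2}\int_0^1\rho\,dy\qquad\text{satisfies}\qquad q'=O(r^{-2}).
\end{equation}

\emph{Step 3: $q$ as a function of $\lambda$.} Write $\rho=\rho_0+\nu w$ and $t_*=\tau/k^2$. The data of Lemma \ref{lem-core} at $t_*$ are within $O(k/r)$, in the norm $\|\cdot\|$, of the stationary data
\[
 \phi_+=-i(\omega_*+k^2\lambda)(t-t_*),\qquad \phi_-=\phi_+-2i\arctan(k\cT_n(\lambda)),\qquad a=b=\rho_0+\nu w,
\]
where $\lambda$ and $w$ are frozen at $\tau$. Therefore the condition at $y=0$ reads
\[
 \frac{\arctan(k\cT_n(\lambda))-\alpha_0}k-\frac{(\rho_0+\nu w)^\gamma-V_0}k+\eps E_n(\lambda,w)=O(r^{-1}),
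\]
with $E_n$ holomorphic and bounded on a fixed neighborhood of $(\lambda_0,0)$. At that point the left side is $o(1)$, and its $w$-derivative is $-\gamma+o(1)$. The implicit function theorem gives $w=w_n(\lambda)+O(r^{-1})$ with $w_n$ holomorphic.

Insert this in \eqref{eq-q}, using \eqref{eq-alg} for $FF^*$ and Lemma \ref{lem-core} for the integral. We get
\[
 q=\cQ_n(\lambda)+O(r^{-1}),\qquad \cQ_n=-\frac{\cT_n'}{1+k^2\cT_n^2}\,\frac{\rho_0+\nu w_n}{A^2}+O(\eps).
\]
The functions $\cQ_n$ are holomorphic on a fixed disc around $\lambda_0$. By the equation for $w_n$, they converge to a nonzero multiple of \eqref{eq-Q}.

\emph{Step 4: conclusion.} By \eqref{eq-q}, $\cQ_n(\lambda)$ stays within $O(r^{-1})$ of its value $q_0$ at the center of our disc. By Rouch\'e's theorem, near $\lambda_0$ the function $\cQ_n-q_0$ is a monic polynomial of degree $n_0$ times a function bounded away from zero. So the range of $\lambda$ lies within $Cr^{-1/n_0}$ of $n_0$ points. It is connected, hence its diameter is $O(r^{-1/n_0})$. Cauchy's estimate gives the second claim.
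\end{proof}

\subsection{The top of the lens}

\begin{lemma}\label{lem-top}
Let $\tau_n\in\Omega_{s_n}$, with $\Im\tau_n\to\infty$ and $r(\tau_n)$ bounded. Then, along a subsequence, $\lambda(\tau_n+\cdot)$ and $\kappa(\tau_n+\cdot)$ converge locally uniformly on $\C$ to constants.
\end{lemma}

\begin{proof}
Translate by $\tau_n$, divide $F$ and $G$ by $F(\tau_n)$, and multiply $F^*$ and $G^*$ by $F(\tau_n)$. We keep the same letters for the limits. The lenses converge to a half-plane containing $\{\Im\tau<0\}$. By Lemma \ref{lem-growth}(c), $F$ and $G$ converge to entire functions of exponential type. It suffices to prove that $F$ is an exponential and that $G/F$ is constant.

\emph{Case} (I). By Lemma \ref{lem-growth}(c), $a/\rho_0$ and $b/\rho_0$ converge to entire functions of exponential type. These coincide by \eqref{eq-transfer}, and they are close to $1$ in the lower half-plane. They are constant: this is clear if $V_0\to\infty$, and it follows from \eqref{eq-rough} and Lemma \ref{lem-liou1} otherwise. By Hurwitz's theorem, the limits $F\pm iG$ of $u$ and $v$ have no zeros, so they are exponentials. Their ratio stays close to a constant on a half-plane, and so it is constant.

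\emph{Cases} (II) \emph{and} (III). By Lemma \ref{lem-growth}(d), $F^*$ and $G^*$ converge on $\{\Im\tau<-2\}$, where $G^*/F^*=G/F=\kappa$ is bounded. By \eqref{eq-transfer} and \eqref{eq-alg}, $FF^*=1$ in case (II), and $\kappa=(FF^*)^\gamma$ in case (III). Since $\lambda_0<0$, Lemma \ref{lem-growth}(a),(b) gives $\mu>0$ such that
\begin{equation}\label{eq-decay}
 |F^*|+|G^*|\le C\exp\big(\mu\Im\tau+C|\Re\tau|^\beta\big),\qquad\Im\tau<-2.
\end{equation}
It also gives $|F|+|G|\le C\exp(C|\Re\tau|^\beta)$ on the line $\Im\tau=-3$. By Krein's theorem, $F$ and $G$ are of bounded type above this line.

Let $W$ be the half-derivative defined in \eqref{eq-W}, and let $E=G^*-\frac N{\sqrt2}WF^*$. This function satisfies \eqref{eq-decay} for $\Im\tau\le-3$. Let $\chi$ be a compactly supported Gevrey function.
\begin{itemize}
 \item If $\operatorname{supp}\chi\subset(0,\infty)$, we pass to the limit in the conjugate of \eqref{eq-T}, using \eqref{eq-conv} and dominated convergence. By Fubini's theorem $\chi(D)WF^*=(\chi\sqrt{\,\cdot\,})(D)F^*$, and so $\chi(D)E=0$.
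 \item If $\operatorname{supp}\chi\subset(-\infty,\mu)$, we move the line of integration to $\Im\tau'=-\infty$ and use \eqref{eq-decay}. Again $\chi(D)E=0$.
\end{itemize}
A partition of unity gives $\chi(D)E=0$ for every $\chi$. Taking an approximate identity, we get $E=0$. Lemma \ref{lem-liou2}, applied on the line $\Im\tau=-3$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-boot}]
The first two bounds in \eqref{eq-boot} hold on $\Omega_1=\{x_0\}$ by \eqref{eq-transfer}. The third holds on $I+i$, with room to spare, by Lemma \ref{lem-real}. So it suffices to show that \eqref{eq-boot} implies the same bounds with $\eta_1/2$ and $\eta/2$.

Choose $R$ large, depending on $\eta$. Where $r\ge R$, Lemmas \ref{lem-int} and \ref{lem-growth}(a) give
\begin{equation}\label{eq-better}
 |\lambda'|\le\tfrac\eta2\,r^{-1-\delta},\qquad|\kappa-\kappa_0|\le C\eta.
\end{equation}
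Now consider any sequence $\tau_n\in\Omega_{s_n}$ with $r(\tau_n)\le R$. If $\Im\tau_n$ is bounded, Lemma \ref{lem-real} gives $\kappa(\tau_n)=\kappa_0+O(\eta)$, and also $\lambda'(\tau_n)\to0$ when $\Im\tau_n\ge1$. If $\Im\tau_n\to\infty$, Lemma \ref{lem-top} gives $\lambda'(\tau_n)\to0$ and $\kappa(\tau_n)=\kappa(\tau_n-iR)+o(1)$.

Thus, for $n$ large, the second bound in \eqref{eq-better} holds on all of $\Omega_s$, and the first holds wherever $\Im\tau\ge1$. By \eqref{eq-transfer}, we then have $|a-\rho_0|+|b-\rho_0|\le C\eta\nu$. Since $\eta\ll\eta_1$, the proof is complete.
\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{lem-line}
For $n$ large, $I=\R$.
\end{lemma}

\begin{proof}
Suppose that $I\ne\R$ along a subsequence, and let $L(x)=\operatorname{dist}(x,\partial I)$. Proposition \ref{prop-boot}, with $x_0=x$ and $s=4\sigma$, gives
\[
 |\lambda'(x+i\sigma)|\le\sigma^{-1-\delta},\qquad x\in I,\quad 1\le\sigma\le cL(x)^\beta.
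\]
Fix $L_0$ large and put $\sigma_0=cL_0^\beta$. Integrate $\lambda'$ vertically and along the curve $\sigma=cL(x)^\beta$. This shows that the oscillation of $\lambda(x+i\sigma_0)$ on $\{x\in I: L(x)\ge L_0\}$ is at most
\[
 C\sigma_0^{-\delta}+CL_0^{1-\beta(1+\delta)}.
\]
By Lemma \ref{lem-real}, $\kappa(x)=\cT(\lambda(x+i\sigma_0))+o(1)$ on $\overline I$, and $\kappa$ varies by $o(1)$ on subintervals of length $2L_0$. Letting $n\to\infty$ and then $L_0\to\infty$, we find that the oscillation of $\kappa$ on $\overline I$ tends to $0$. By \eqref{eq-transfer}, $V-V_0=o(k)$ on $\overline I$. This is impossible, since $|V-V_0|=\eta k$ at an endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rig}]
If the theorem fails, there is a sequence as in Section \ref{sec-real}. Fix $n$ large. By Lemma \ref{lem-line} and Proposition \ref{prop-boot}, the first two bounds in \eqref{eq-boot} hold on the whole upper half-plane. The entire functions $a=a^*$ and $b=b^*$ are then bounded on $\C$, so they are nonzero constants. Hence $u$ and $v$ have no zeros, and they are exponentials. The bound on $\kappa$ forces their frequencies to agree. By Lemma \ref{lem-evan} the solution is a standing wave, a contradiction.
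\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-attr} and \ref{thm-cubic}]
For $t\to+\infty$, Theorem \ref{thm-attr} follows from Lemma \ref{lem-gwp}, Proposition \ref{prop-omega} and Theorem \ref{thm-rig}. For $t\to-\infty$ we use the symmetry $(f,g)(t)\mapsto(\bar f,\bar g)(-t)$.

If $p=4$, the proof of Theorem \ref{thm-rig} still excludes cases (I) and (II). So $A\to0$ for every sequence of nonradiating solutions other than standing waves, with $\eps\to0$. By \eqref{eq-mod}, $|\psi|\le CA$ on the core. In the original units this gives Theorem \ref{thm-cubic}.
\end{proof}

\appendix

\section{The sideways problem on the core}\label{app-core}

We use the following case of the Cauchy--Kovalevskaya theorem \cite{N}. Consider a system
\begin{equation}\label{eq-CK}
 \partial_\xi Z=\eps\big(B_0(\xi,t,Z)+B_1(\xi,t,Z)\,\partial_tZ\big),
\end{equation}
with $\xi$ in a bounded real interval and with bounded holomorphic data on a disc. Assume that $B_0$ and $B_1$ are continuous in $\xi$, and holomorphic and bounded for $t$ in the disc and $Z$ within a fixed distance of the data. Then, for small $\eps$, there is a unique solution on the whole interval which is holomorphic on a given smaller disc. It is $O(\eps)$-close to the data and depends holomorphically on parameters.

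\begin{proof}[Proof of Lemma \ref{lem-core}]
In the variables \eqref{eq-X} the system is
\begin{equation}\label{eq-sys}
\begin{aligned}
 L_+\phi_+&=i(V-V_0)-i\eps\frac vu,&\qquad L_+P_+&=-i\eps M\Big(\frac vu-\frac{v^*}{u^*}\Big),\\
 L_-\phi_-&=-i(V-V_0)+i\eps\frac uv,& L_-P_-&=i\eps M\Big(\frac uv-\frac{u^*}{v^*}\Big).
\end{aligned}
\end{equation}
Here $u/v=e^{2iV_0(y-1)+\phi_+-\phi_-}$ and $u^*/v^*=(a/b)(v/u)$. The difference $V-V_0$ is $V_0/M$ times a bounded holomorphic function of $P_\pm$.

If $V_0\ge1$, the terms of size $\eps M$ must be removed. With $\xi=y-1$, they have the form $\eps Me^{\pm2iM\xi}w$, where $w$ is a bounded holomorphic function of $\phi_\pm$ and $P_\pm/M$. For $L=L_+$ or $L=L_-$,
\begin{equation}\label{eq-ibp}
 \eps Me^{\pm2iM\xi}w=L\big(\eps e^{\pm2iM\xi}w_1\big)-\eps e^{\pm2iM\xi}Lw_1,\qquad w_1=\pm\frac{w}{2iL\xi}.
\end{equation}
By \eqref{eq-sys} and $L_+-L_-=2\eps\partial_t$, the quantity $Lw_1$ is affine in $\partial_tX$, with bounded holomorphic coefficients. Subtracting the terms $\eps e^{\pm2iM\xi}w_1$ from $P_\pm$ is an invertible change of unknowns, $O(\eps)$-close to the identity. The new unknowns $\widetilde P_\pm$ satisfy equations of the form \eqref{eq-CK}, uniformly in $M$. If $V_0<1$ we simply take $\widetilde P_\pm=P_\pm$.

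Next, subtract from $\phi_\pm$ the primitive in $\xi$ of $\pm i(V-V_0)/L_\pm\xi$, computed with $P_\pm$ replaced by the frozen values $\widetilde P_\pm$. The whole system now has the form \eqref{eq-CK}. This gives existence and the expansions, also for a slightly larger set of data. Cauchy's estimates in the data then give Lipschitz constants $C\eps$ in the supremum norm, which is equivalent to $\|\cdot\|$ when $V_0\ge1$.

If $V_0<1$, replace the prefactor $V_0$ of $V-V_0$ by a complex parameter $z$ with $|z|\le2$. For $z=0$ the functions $\phi_\pm$ do not depend on $P_\pm$. By Schwarz's lemma, the derivative of their remainders with respect to the data $P_\pm$ is $O(\eps V_0)$ at $z=V_0$. This is the bound in the norm $\|\cdot\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-large}]
Only the case $A\to\infty$ needs a proof.

\emph{Step 1: comparison with the massless problem.} Fix a real $t_*$ in $J=\{\rho>A^2/5\}$, and let $M=V(t_*)$, which is comparable to $A^{2\gamma}$. By \eqref{eq-theta}, $|u|$ and $|v|$ are comparable to $A$ on a small fixed disc around $t_*$. For $t$ in this disc and complex $y$ with $|y|\le4$, set $t_\pm=t\mp\eps(y-1)$ and
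\[
 V^\flat(y,t)=\Big(\frac{a(t_+)+b(t_-)}2\Big)^\gamma,\qquad L_\pm S_\pm=V^\flat,\qquad S_\pm(1,t)=0.
\]
In place of \eqref{eq-X}, we write the solution at $(y,t)$ as
\[
 u(t_+)e^{iS_++\phi_+},\qquad v(t_-)e^{-iS_-+\phi_-},\qquad a(t_+)e^{P_+/M},\qquad b(t_-)e^{P_-/M}.
\]
Then $X$ has zero data and solves \eqref{eq-sys} with $V^\flat$ in place of $V_0$.

Let $\xi=(S_++S_-)/(2M)$. If the disc is small, then $\partial_y\xi$ and $L_\pm\xi$ are close to $1$. So $(\xi,t)$ are holomorphic coordinates with bounded derivatives, they are real at real points, and their range contains the product of $[-3/2,0]$ and a smaller disc. The factors $e^{\pm2iM\xi}$ in $u/v$ and $v/u$ are bounded for real $\xi$ and independent of $t$. Therefore \eqref{eq-ibp} and the rest of the previous proof apply in these coordinates, and they give $X=O(\eps)$.

For real $t$ with $|t-t_*|\le r_0$, where $r_0<1$ is small and fixed, we use $u=v$ at $y=0$. It shows that $(S_++S_-)(0,t)$ varies by $O(1)$, and that $a(t+\eps)=b(t-\eps)(1+O(1/M))$. On the other hand,
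\[
 (S_++S_-)(0,t)=-2V(t)+O\Big(\eps MA^{-2}\sup_{|\sigma|\le2\eps}\big(|\rho'|+|j'|\big)(t+\sigma)\Big).
\]

\emph{Step 2: absorption.} From now on let $M=A^{2\gamma}$, and define on $\R$
\[
 d(t)=\frac{|\rho(t+r_0)-\rho(t)|+|j(t)|}{A^2},\qquad d^\sharp(t)=\sup_{\sigma\in\R}\frac{d(t+\sigma)}{1+\sigma^2}.
\]
The spectra of $\rho$ and $j$ lie in $[-2,2]$, where $\omega/(e^{-i\omega r_0}-1)$ is smooth. Hence
\[
 |\rho'|+|j|+|j'|\le CA^2d^\sharp.
\]
Step 1 now gives $d\le C/M+C\eps d^\sharp$ on $J$, while $d\le C$ everywhere. Taking weighted suprema and absorbing the term $C\eps d^\sharp$, we obtain
\[
 d^\sharp(t)\le\frac CM+\frac C{1+L(t)^2},\qquad L(t)=\operatorname{dist}(t,\R\setminus J).
\]

Since $d=o(1)$ on $J$, every limit of translates of $\rho/A^2$ to points of $\{\rho\ge A^2/4\}$ is $r_0$-periodic. Its spectrum lies in $[-2,2]$, so it is constant. Thus $L\ge L_n\to\infty$ on $\{\rho\ge A^2/4\}$.

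If $J\neq\R$, move from $t_1$ towards the nearest point of $\R\setminus J$ until $\rho=A^2/4$. Integrating the bound on $\rho'$ gives $\frac1{12}\le CL(t_1)/M+C/L_n$. So in any case $L(t_1)\ge cM$, and $d^\sharp\le C/M$ for $|t-t_1|\le cM/2$. This proves the claim for such real $t$, and for the other real $t$ it is trivial. It extends to $|\Im t|\le1$ because a complex translation acts on functions with spectrum in $[-2,2]$ as a convolution with a Schwartz function.
\end{proof}

\section{Two Liouville-type lemmas}\label{app-liou}

\begin{lemma}\label{lem-liou1}
Let $U_+$, $U_-$ and $R$ be nonzero entire functions of exponential type, with $R$ bounded on a horizontal line. If $U_+/U_-=e^{2iR^\gamma}$ on a disc where $R\neq0$, then $R$ is constant.
\end{lemma}

\begin{proof}
The identity continues along all paths that avoid the zeros of $R$, so $|\log|U_+/U_-||\le2|R|^\gamma$ on $\C$. Hence $U_+/U_-$ is entire, zero-free and of order at most one, that is, an exponential. Then $R^\gamma$ is affine. It is bounded on a line, so it is constant.
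\end{proof}

A holomorphic function $h$ on the upper half-plane is of \emph{bounded type} if it is a quotient of bounded ones or, equivalently, if $\log^+|h|$ has a harmonic majorant. Its \emph{mean type} is $\mathrm{m}(h)=\limsup_{\sigma\to\infty}\sigma^{-1}\log|h(i\sigma)|$. We use the following facts (see \cite[Chapter 1]{dB} and \cite[Lectures 14--16]{L}).
\begin{itemize}
 \item The mean type is additive under products.
 \item If $h$ is of bounded type, is continuous up to $\R$ and bounded there, and $\mathrm m(h)\le0$, then $h$ is bounded.
 \item (Krein) An entire function is of bounded type in both half-planes if and only if it is of exponential type and $\log^+|h(x)|/(1+x^2)$ is integrable. Its two mean types then have a nonnegative sum.
\end{itemize}

Let $h$ be holomorphic on the lower half-plane, and either bounded or subject to a bound of the form \eqref{eq-decay}. We define
\begin{equation}\label{eq-W}
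 Wh(\tau)=\frac i{\sqrt\pi}\int_0^\infty h'(\tau-i\sigma)\,\frac{d\sigma}{\sqrt\sigma}.
\end{equation}
Since $We^{-i\mu\tau}=\sqrt\mu\,e^{-i\mu\tau}$ for $\mu\ge0$, we have $W=\sqrt D$ on bounded functions.

\begin{lemma}\label{lem-liou2}
Let $F,G\not\equiv0$ be of bounded type on the upper half-plane, and let $F^*,G^*$ be holomorphic on the lower one, not necessarily the reflections of $F,G$. Assume that all four are continuous up to $\R$, and that:
\begin{itemize}
 \item[(i)] $F^*$ is bounded or satisfies a bound of the form \eqref{eq-decay}, and $G^*=c_0WF^*$ with $c_0\ne0$;
 \item[(ii)] on $\R$ we have $G=\kappa F$ and $G^*=\kappa F^*$, with $\kappa$ bounded and continuous, and either $FF^*=1$ or $\kappa=(FF^*)^\gamma$;
 \item[(iii)] $\kappa$ is real, or has a bounded holomorphic extension to the lower half-plane.
\end{itemize}
Then $\kappa$ is constant and $F$ is an exponential.
\end{lemma}

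\begin{proof}
\emph{Step 1: $F^*$ is entire.} For almost every $R>0$, $F$ and $G$ have no zeros on the closed upper half of the circle $|\tau|=R$. By Morera's theorem, the formula $F^*=1/F$, respectively $F^*=(G/F)^{1/\gamma}/F$, continues $F^*$ along this circle. The formula $G^*=GF^*/F$ continues $G^*$. After one turn both are multiplied by the same constant $z\ne0$. In particular, on a thin annulus,
\[
 (F^*)'=\sum_{l\in\Z}c_l\,\tau^{\mu_0+l},\qquad e^{2\pi i\mu_0}=z.
\]

By (i), $G^*$ is a nonzero multiple of $\int_{-i\infty}^\tau(F^*)'(\zeta)(\tau-\zeta)^{-1/2}d\zeta$. When $\tau$ makes one turn starting near $-iR$, the path acquires the circle based at $\tau$. Hence, with $c_1\ne0$,
\[
 (z-1)G^*=c_1\sum_{l}c_l\,b_l\,\tau^{\mu_0+l+1/2},\qquad b_l=\int_0^{2\pi}e^{i(\mu_0+l+1)\theta}(1-e^{i\theta})^{-1/2}\,d\theta.
\]
A further turn multiplies the left side by $z$ and the right side by $-z$, so both sides vanish. Since $G^*\not\equiv0$, we get $z=1$, and we may take $\mu_0=0$.

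All Taylor coefficients of $(1-\zeta)^{-1/2}$ are nonzero, so $b_l\ne0$ for $l\le-1$. Thus $c_l=0$ for $l\le-1$, and $F^*$ extends holomorphically to the disc. As $R$ is arbitrarily large, $F^*$ is entire, and so is $G^*=c_0WF^*$.

\emph{Step 2: $\kappa$ is constant.} Put $\kappa=G/F$ on the upper half-plane. By analytic continuation $G^*=\kappa F^*$ there, and either $FF^*=1$ or $|\kappa|=|FF^*|^\gamma$. In both cases $\kappa$ is holomorphic and continuous up to $\R$, and $F^*$ is of bounded type.

In the lower half-plane $F^*$ is of bounded type, with mean type at most $0$, by (i). By Krein's theorem, $F^*$ is of exponential type and $\mathrm m(F^*)\ge0$. Formula \eqref{eq-W} then gives $\mathrm m(G^*)\le\mathrm m(F^*)$, so $\mathrm m(\kappa)\le0$. Hence $\kappa$ is bounded on the upper half-plane. By (iii) and Liouville's theorem, it is constant.

It follows that $FF^*$ is a nonzero constant. So $F^*$ is a zero-free entire function of exponential type, and both $F^*$ and $F$ are exponentials.
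\end{proof}

\end{document}
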